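# Normal size and limit laws of truncated Möbius divisor sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(n,z)$ be the sum of the Möbius function over the divisors $d\le z$ of $n$. Among the integers $n\le x$ with $k\sim\kappa\log\log x$ prime factors, we determine, for every $\kappa>0$, the exponent of $\log x$ in the normal size of $\max_z|M(n,z)|$. Square-root cancellation gives the true exponent for $1/\log2\le\kappa\le1/(1-\log2)$. Beyond this range the cancellation is stronger. We also obtain two limit laws for $M(n,x^\alpha)$: a mixture of Gaussian laws inside the square-root range, and a mixture of Cauchy laws, at scale $(4/\pi)^k$, when $\kappa>1/(\log\pi-1)$.

**Keywords:** Möbius function, divisors, normal order, limit law, multiplicative chaos.

**2020 Mathematics Subject Classification:** 11N37, 11N60, 11K65.

## 1. Introduction

Given an integer $n\ge1$ and a real number $z\ge1$, write
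$$M(n,z):=\sum_{d\mid n,\ d\le z}\mu(d),\qquad M(n):=\max_z|M(n,z)|.$$
Extending work of Dress, Iwaniec and Tenenbaum [7], La Bretèche, Dress and Tenenbaum [2] showed that the mean square of $M(n,z)$ over $n\le x$ tends to a positive constant when $z$ and $x/z$ tend to infinity. They also point to the question of the normal size of $|M(n,z)|$.

The mean square does not answer this question, because $M(n,z)$ usually vanishes [8]. Granville, Koukoulopoulos and Maynard [11] evaluated the even moments and found that these are carried by integers with unusually many prime factors. The maximum $M(n)$ was bounded for almost all $n$ by Erdős and Kátai [9] and by Hall [13], and Maier [16] placed it between two powers of $\log_2n$, where $\log_2:=\log\log$. Upper bounds of square-root type for related sums appear in [3].

We study $M(n,z)$ on the set
$$\mathcal E_k(x):=\{n\le x:\ \omega(n)=k\},\qquad k\sim\kappa\log_2x,$$
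where $\kappa>0$ is fixed and $x\to\infty$. Such an integer has on average $2^k/\log x$ squarefree divisors per unit of $\log z$. When this number is large, random signs would give $|M(n,z)|\approx(2^k/\log x)^{1/2}$.

Put
$$\lambda(\beta):=\frac1{2\pi}\int_0^{2\pi}|1-e^{i\theta}|^\beta\,d\theta=\frac{\Gamma(1+\beta)}{\Gamma(1+\beta/2)^2},\qquad \Lambda:=\log\lambda,\qquad I(\beta):=\beta\Lambda'(\beta)-\Lambda(\beta),$$
$$g(\kappa):=\min_{1\le\beta\le2}\frac{1+\kappa\Lambda(\beta)}{\beta}-1.\tag{1.1}$$
The function $I$ is increasing, with $I(1)=\log\pi-1$ and $I(2)=1-\log2$. Set
$$\kappa_0:=\frac1{\log2}=1.442\ldots,\qquad\kappa_1:=\frac1{1-\log2}=3.258\ldots,\qquad\kappa_2:=\frac1{\log\pi-1}=6.909\ldots$$
Then
$$g(\kappa)=\begin{cases}\tfrac12(\kappa\log2-1)&(\kappa\le\kappa_1),\\ \kappa\Lambda'(\beta)-1,\ \text{ where }\kappa I(\beta)=1&(\kappa_1\le\kappa\le\kappa_2),\\ \kappa\log(4/\pi)&(\kappa\ge\kappa_2).\end{cases}\tag{1.2}$$

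**Theorem 1.1.** *Let $\kappa>0$. For all but $o(|\mathcal E_k(x)|)$ integers $n\in\mathcal E_k(x)$,*
$$M(n)=(\log x)^{\max(g(\kappa),0)+o(1)},\qquad\frac1{\log x}\int_1^xM(n,z)^2\,\frac{dz}z=(\log x)^{2g(\kappa)+o(1)}.$$

Thus, for $\kappa>\kappa_1$, the sum is smaller than the random-sign prediction by a power of $\log x$, simultaneously for all $z$.

The limit laws involve the following independent random variables.

- The $X_p\in\{0,1\}$, indexed by the primes, satisfy $\mathbb P(X_p=1)=\kappa/(p-1+\kappa)$.
- The $B_j$ have density $\kappa(1-b)^{\kappa-1}$ on $[0,1]$. The numbers $v_j:=B_j\prod_{i<j}(1-B_i)$ form a Poisson–Dirichlet process of parameter $\kappa$.
- The $\theta_j$ have density $\frac18|1-e^{i\theta}|$ on $[0,2\pi]$.

Let $\mathfrak m$ be the convolution of the measures $\frac12(\delta_0+\delta_{v_j})$. Define, as limits in probability,
$$W:=\lim_{P\to\infty}\frac1{2\pi}\int_{\mathbb R}\prod_{p\le P}\bigl(1-X_p\cos(\tau\log p)\bigr)\frac{d\tau}{\tau^2},\qquad R(\alpha):=\lim_{\varepsilon\to0}\frac{\mathfrak m([\alpha-\varepsilon,\alpha+\varepsilon])}{2\varepsilon}.$$
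With $\widetilde{\mathbb E}$ denoting the expectation over the $\theta_j$ alone, put
$$\Psi(s):=\prod_j\frac{1-e^{-i\theta_j-isv_j}}{1-e^{-i\theta_j}},\qquad\rho(\alpha):=\widetilde{\mathbb E}\,\frac{\bigl|\int_{\mathbb R}\Psi(s)e^{i\alpha s}\,ds\bigr|}{\int_{\mathbb R}|\Psi(s)|\,ds}.$$
The existence of these quantities in the relevant ranges is part of the next two theorems. In both, $n$ is uniformly distributed on $\mathcal E_k(x)$.

**Theorem 1.2.** *Let $\kappa_0<\kappa<\kappa_1$ and $0<\alpha<1$, $\alpha\ne\frac12$. Then*
$$\frac{M(n,x^\alpha)}{\sqrt{2^k/\log x}}\longrightarrow\sqrt{W R(\alpha)}\ \mathsf G$$
*in law, where $\mathsf G$ is an independent standard Gaussian variable. Moreover $W>0$ almost surely, and $R(\alpha)>0$ with positive probability.*

**Theorem 1.3.** *Let $\kappa>\kappa_2$ and $0<\alpha<1$. Then*
$$\frac{M(n,x^\alpha)}{(4/\pi)^k}\longrightarrow\frac{\rho(\alpha)}\pi\ \mathsf C$$
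*in law, where $\mathsf C$ is an independent standard Cauchy variable. Moreover $\rho(\alpha)>0$ with positive probability.*

*Remarks.* (i) By [11], the mean square evaluated in [2] is carried by $\kappa=2$, which lies in the Gaussian range.

(ii) Theorem 1.1 shows that $\kappa_1$ cannot be increased in Theorem 1.2 and that $\kappa_2$ cannot be decreased in Theorem 1.3. For $\kappa_1\le\kappa\le\kappa_2$ we obtain the exponent but no limit law.

(iii) The value $\alpha=\frac12$ is excluded from Theorem 1.2 because the divisors $d$ and $n/d$ then contribute together.

Several ideas come from elsewhere. The induction on moments in §2.2 is that of Maier and Tenenbaum [17]. The lower bound there is a second moment argument over several scales, as used by Cook and Zeitouni [4] for random permutations. The constant $4/\pi$ occurs in upper bounds of Hall and of Kátai for the discrepancy of $\log d$ modulo 1; see [20].

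Gaussian laws whose variance is a multiplicative chaos are known for random multiplicative functions [10] and for secular coefficients [19]. Our proof rests on a dichotomy for systems of linear forms, using the notion of complexity of Green and Tao [12]. Cauchy laws produced by rare large Fourier coefficients go back to Kesten [15]; see also [6]. The formula for $\rho$ is modelled on that of Dieker and Yakir [5] for Pickands' constants.

## 2. Proofs

### 2.1. A model for the prime factors

Implied constants may depend on $\kappa$ and $\alpha$. The letter $c$ denotes a positive constant, not always the same, and "whp" means with probability $1-o(1)$. Notation introduced in one of §§2.2–2.4 is local to it. Put
$$L:=\log x,\quad\ell:=\log L,\quad y:=e^{\ell^3},\quad\ell_1:=\log(L/\log y),\quad\kappa_x:=k/\ell_1,\quad u:=\alpha L,$$
and write $g:=g(\kappa)$, $g^+:=\max(g,0)$.

Let $a$ be a random integer with no prime factor exceeding $y$, chosen with probability proportional to $\kappa_x^{\omega(a)}/a$. The events $p\mid a$, for $p\le y$, are independent and have probabilities $\kappa_x/(p-1+\kappa_x)$. Whp,
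$$a>1,\qquad\omega(a)\le4\kappa\log\ell,\qquad\log a\le\ell^4.\tag{2.1}$$
Given $a$, set $N:=\max(0,k-1-\omega(a))$. Let $t_1,\dots,t_N$ be independent with density $1/(\ell_1t)$ on $(\log y,L]$. Let $E$ be an independent exponential variable of mean 1, and put
$$t_0:=L-E-\log a-t_1-\dots-t_N.$$
We call *points* the numbers $\log p$ $(p\mid a)$ and $t_j$ $(j\ge1)$.

For a finite non-empty family $\mathcal T$ of real numbers, define
$$f_{\mathcal T}(w):=\sum_{S\subset\mathcal T,\ \sum_{t\in S}t\le w}(-1)^{|S|},\qquad F_{\mathcal T}(\tau):=\prod_{t\in\mathcal T}(1-e^{-i\tau t}).$$
The function $f_{\mathcal T}$ has compact support, and
$$\widehat{f_{\mathcal T}}(\tau)=F_{\mathcal T}(\tau)/i\tau,\qquad f_{\mathcal T\cup\{t\}}(w)=f_{\mathcal T}(w)-f_{\mathcal T}(w-t).\tag{2.2}$$
We write $f_Y,F_Y$ when $\mathcal T$ consists of the points not exceeding $Y$. We write $f,F$ when it consists of all the points together with $t_0$.

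Partial integration gives, for fixed $\beta>0$ and uniformly in $\tau$ and $0<A<B$,
$$\int_A^B|1-e^{i\tau t}|^\beta\,\frac{dt}t\le\lambda(\beta)\log\frac BA+O(1).\tag{2.3}$$
Given $a$, every non-trivial combination of $t_0,\dots,t_N$ with coefficients $0,\pm1$ has a density bounded by 1. Hence the following holds whp.

**(S)** *Two subset sums occurring in $f$ that involve different sets of $t_j$ differ by more than $4^{-k}$, and no subset sum lies within $4^{-k}$ of $u$.*

Let $\Pi$ be a Poisson process of intensity $\kappa\,dv/v$ on $(0,1]$, and put $v_0:=1-\sum_{v\in\Pi}v$. Let $D_\infty$ be the multiple of $v_0^{-1}\mathbf 1_{v_0>\max\Pi}$ that has mean 1. Under the weight $D_\infty$, the set $\Pi\cup\{v_0\}$ is the Poisson process conditioned to have sum 1. By [1], this is the Poisson–Dirichlet process of parameter $\kappa$.

**Lemma 2.1.** *There are a random integer $n$ and a weight $D\ge0$, with $\mathbb ED=1$ and $\mathbb ED^2\ll1$, having the following properties.*

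(i) *$D$ vanishes unless $t_0$ exceeds all the points. Under the weight $D$, the law of $n$ is within $o(1)$, in total variation, of the uniform law on $\mathcal E_k(x)$, and whp*
$$M(n)=\|f\|_\infty,\qquad M(n,x^\alpha)=f(u),\qquad\int_1^xM(n,z)^2\,\frac{dz}z=\|f\|_2^2+o(1).$$

(ii) *The triple $\bigl((\mathbf 1_{p\mid a})_p,\{t_j/L\}_{j\ge1},D\bigr)$ converges in law to $((X_p),\Pi,D_\infty)$, with $(X_p)$ independent of $\Pi$.*

*Proof.* For $t>\log y$, let $p(t)$ be the $i$-th prime exceeding $y$, where $i=\lceil\int_{\log y}^te^s\,ds/s\rceil$. This map carries $e^t\,dt/t$ to the counting measure. By the prime number theorem,
$$\log p(t)=t+O\bigl(e^{-c\ell^{3/2}}\bigr).\tag{2.4}$$
Put $n:=a\prod_{j\ge0}p(t_j)$. For each $a$ with $\omega(a)<k$, consider the measure $N!^{-1}\prod_{j\ge0}e^{t_j}dt_j/t_j$ on the region where all $t_j$ exceed $\log y$, $t_0$ is the largest, and $E\ge0$.

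By (2.4), the image under $n$ of the sum of these measures differs from the counting measure on $\mathcal E_k(x)$ by a total mass $O(xL^{-C})$, for every $C$. Indeed, the exceptional integers are very close to $x$, or are divisible by $p^2$ with $p>y$, or have no prime factor exceeding $y$. This mass is negligible, since the Sathe–Selberg theorem [21, Ch. II.6] gives
$$|\mathcal E_k(x)|\asymp\frac{x\,\ell^{k-1}}{L\,(k-1)!}.$$

After normalisation, the measure has density
$$D=c_x\prod_{1\le i\le\omega(a)}\Bigl(1-\frac ik\Bigr)\cdot\frac L{t_0}\,\mathbf 1\{t_0>\max(\log y,t_1,\dots,t_N)\}$$
with respect to $\mathbb P$, where $c_x\asymp(\ell_1/\ell)^{k-1}(\log y)^{\kappa_x}\asymp1$.

Let $\log y\le s\le L/2$. If $D>0$ and $t_0\le s$, then $E+\log a+\sum_{j\ge1,\,t_j\le s}t_j\ge L/2$. The exponential of $1/s$ times this sum has bounded mean, so the event has probability $\ll e^{-L/2s}$. Thus $D$ is bounded in mean square.

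Assertion (ii) follows from the Poisson approximation to the binomial law, because the $t_j\le\varepsilon L$ have a sum of mean $O(\varepsilon L)$. The identities in (i) follow from (S) and (2.4). ∎

An event that holds whp therefore still does so under the weight $D$. For the limit laws, we shall choose a $\sigma$-algebra $\mathcal G$ that determines $t_0/L$ and $\max_{j\ge1}t_j/L$ up to $o(1)$. Then $D-\mathbb E(D\mid\mathcal G)\to0$ in mean. It thus suffices to find the joint limit of $D$ and of the conditional characteristic function of the normalised $f(u)$.

### 2.2. Proof of Theorem 1.1

Fix a large integer $H$. The points not exceeding $L^{1/H}$ are called *initial*. For $1\le r<H$, *block* $r$ consists of the points in $(L^{r/H},L^{(r+1)/H}]$. Whp each of these $H$ families has $(1+o(1))k/H$ members. We condition on the initial points and on the sizes $k_r$ of the blocks. The other points are then independent, each with density proportional to $1/t$ on its range.

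**Lemma 2.2.** *Fix a rational $\vartheta\in(0,1]$ and $\varepsilon>0$, and let $Y=L^\vartheta$. Whp,*
$$\|f_Y\|_2^2\le Y^{1+2g}L^\varepsilon,\qquad\|f_Y\|_\infty\le Y^{g^+}L^\varepsilon.$$

*Proof.* Take $H$ with $\vartheta H$ an integer. List the non-initial points block by block, keeping their independence. Let $\varphi_j$ be the function $f_{\mathcal T}$ formed with the first $j\ge1$ of them, and put
$$m_q(j):=\int|\varphi_j|^q,\qquad T_j:=e^{j/\kappa}.$$
Write $A_j\preceq A_j'$ if whp $A_j\le L^{C/H}A_j'$ for all $j$, with $C$ depending only on $\kappa$ and $q$. The support of $\varphi_j$ has length $\preceq T_j$, and the next point has density $\preceq1/T_j$.

Choose $\beta\in(1,2]$ attaining the minimum in (1.1) to within $1/H$. For the first point use $|1-e^{i\tau t}|/|\tau|\le\min(t,2/|\tau|)$, and for the others use (2.3). This gives
$$\mathbb E\|\widehat{\varphi_j}\|_\beta^\beta\ll_H L^{2/H}\lambda(\beta)^j.$$
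By the inequalities of Markov, Hausdorff–Young and Hölder,
$$\|\varphi_j\|_2\preceq T_j^{1/\beta-1/2}\|\varphi_j\|_{\beta/(\beta-1)}\preceq T_j^{1/\beta-1/2+\kappa\Lambda(\beta)/\beta}\preceq T_j^{1/2+g}.\tag{2.5}$$

We claim that, for every fixed integer $q\ge1$,
$$m_q(j)\preceq T_j^{1+qg^+}.\tag{2.6}$$
For $q\le2$ this follows from (2.5). For $q\ge3$, relation (2.2) gives $m_q(j+1)\le2m_q(j)+S_j$, where, with $t$ the next point,
$$S_j:=\sum_{0<b<q}\binom qb\int|\varphi_j(w)|^b|\varphi_j(w-t)|^{q-b}\,dw.$$
Average over $t$ and apply Markov's inequality conditionally on the earlier points. Induction on $q$ yields
$$S_j\preceq T_j^{-1}\sum_{0<b<q}m_b(j)m_{q-b}(j)\preceq T_j^{1+qg^+}.$$
Hence $m_q(j)\preceq\sum_{i\le j}2^{j-i}T_i^{1+qg^+}$. This proves (2.6), provided that $1+3g^+\ge\kappa\log2$.

That inequality is trivial for $\kappa\le\kappa_0$. For larger $\kappa$, note that $g(\kappa_0)=0$ and that $g$ is a minimum of affine functions with slopes
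$$\Lambda(\beta)/\beta\ge\log(4/\pi)>\tfrac13\log2.$$

By (S), $\|\varphi_j\|_\infty^q\le4^km_q(j)$. Restoring the initial points multiplies each norm by at most $L^{O(1/H)}$. The lemma follows on choosing first $q$ and then $H$ large. ∎

**Lemma 2.3.** *For every $\varepsilon>0$, whp $\|f_L\|_2^2\ge L^{1+2g-\varepsilon}$.*

*Proof.* Let $\beta$ attain the minimum in (1.1). Put
$$b:=\max(0,\kappa I(\beta)-1),\qquad T:=L^{b+2\kappa\varepsilon}.$$
For any point $t$, the negative part of $\log|1-e^{i\tau t}|$ has bounded mean over $\tau\in[T,T+T/\ell^4]$. So there is a subset $\mathcal U$ of this interval, of at least half its measure, on which the initial factors of $F_L$ have a product of modulus at least $L^{-O(1/H)}$.

Divide the circle into $Q$ equal arcs. On each arc, let $h$ equal the infimum of $\log|1-e^{i\theta}|$. Under the density $|1-e^{i\theta}|^\beta/\lambda(\beta)$, this logarithm has mean $\Lambda'(\beta)$, and the relative entropy is $I(\beta)$. Approximate that density by one which is constant on arcs and vanishes on the two arcs adjacent to $0$. For large fixed $Q$, Stirling's formula shows that $k_r$ independent uniform angles satisfy
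$$\sum h(\theta)\ge(\Lambda'(\beta)-\varepsilon)k_r$$
with a probability $P_r\ge e^{-(I(\beta)+\varepsilon)k_r}$. Let $\mathcal B_r(\tau)$ be the same event for the angles $\tau t$, with $t$ in block $r$.

For $t$ in block $r$ we have $\mathbb Ee^{i\xi t}\ll1/(|\xi|L^{r/H})$. Let $\tau,\tau'\in\mathcal U$ satisfy
$$|\tau-\tau'|\ge\ell^4L^{-r/H}.\tag{2.7}$$
If $0<\max(|m|,|m'|)\le\ell^2$, then $|m\tau+m'\tau'|\ge\min(T/2,|\tau-\tau'|)$. By the Erdős–Turán–Koksma inequality, $(\tau t,\tau't)$ falls in any given pair of arcs with probability $Q^{-2}\{1+O_Q(\ell^{-2})\}$. Since $k_r\ll\ell$, it follows that
$$\mathbb P\bigl(\mathcal B_r(\tau)\cap\mathcal B_r(\tau')\bigr)\sim P_r^2.$$
In the same way, $\mathbb P(\mathcal B_r(\tau))\sim P_r$ uniformly on $\mathcal U$.

Let $Z$ be the measure of the set of $\tau\in\mathcal U$ for which every $\mathcal B_r(\tau)$ holds. Then $\mathbb EZ\sim|\mathcal U|\prod_rP_r$. The pairs satisfying (2.7) for all $r$ contribute at most $(1+o(1))(\mathbb EZ)^2$ to $\mathbb EZ^2$. Those for which $r$ is the largest index violating (2.7) contribute
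$$\ll(\mathbb EZ)^2\,\frac{\ell^8L^{-r/H}}{TP_1\cdots P_r}\le(\mathbb EZ)^2L^{-\kappa\varepsilon+o(1)}.$$
Hence $Z\ge\frac12\mathbb EZ$ whp, and Plancherel's formula gives
$$\|f_L\|_2^2\ge L^{2\kappa\Lambda'(\beta)-\kappa I(\beta)-b-O(\varepsilon+1/H)}.$$
In each case of (1.2), $2\kappa\Lambda'(\beta)-\kappa I(\beta)-b=1+2g$. As $\varepsilon$ and $H$ are arbitrary, the lemma follows. ∎

When $D>0$, we have $f(w)=f_L(w)-f_L(w-t_0)$, and $f_L(w)=\sum_{0\le i\le k}f(w-it_0)$ on the support of $f_L$. The norms of $f$ and $f_L$ therefore agree to within a factor $k+1$. Since $\|f\|_\infty^2\ge\max(1,\|f\|_2^2/L)$, Theorem 1.1 follows from Lemmas 2.1–2.3. ∎

### 2.3. Proof of Theorem 1.2

Assume $\kappa_0<\kappa<\kappa_1$. The first two lemmas identify the variance, and the third supplies the Gaussian moments. Let $\omega_Y$ be the number of points not exceeding $Y$. With the product taken over these points, put
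$$G_Y(\tau):=\frac1{2\pi\tau^2}\prod_{t\le Y}(1-\cos\tau t),\qquad W_Y:=\int_{\mathbb R}G_Y=2^{-\omega_Y}\|f_Y\|_2^2.$$

**Lemma 2.4.** *The limit $W$ exists and is almost surely positive. Let $\vartheta\in[\frac12,1)$ be fixed and $Y=L^\vartheta$. Then $W_Y-W_{Y_0}\to0$ in probability when first $x$ and then $Y_0$ tend to infinity. Moreover $\|G_Y\|_\infty\le Y^{1-c}$ whp, with $c$ independent of $\vartheta$.*

*Proof.* The least prime factor $p_1$ of $a$ is bounded in probability. We condition on it, let implied constants depend on it, and suppose $Y\ge\log p_1$.

For $1\le s\le2$, the function $(1-\cos\theta)^s$ has mean $\lambda_s:=2^{-s}\lambda(2s)\ge1$. The prime number theorem gives, in the usual way [21, Ch. III.4],
$$\sum_{p\le P}\frac{(1-\cos(\tau\log p))^s}p\le\lambda_s\log_2P+O\bigl(\log_2(16+|\tau|)\bigr).$$
Together with (2.3), this yields
$$\mathbb E\,G_Y(\tau)^s\ll Y^{\kappa_x(\lambda_s-1)}(1+|\tau|)^{-3/2}.\tag{2.8}$$
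Now $\lambda_s=1+(s-1)I(2)+O((s-1)^2)$ and $\kappa I(2)<1$. We may therefore fix $s>1$ such that
$$\mathbb E\|G_Y\|_s^s\ll Y^{s-1-c}.\tag{2.9}$$
Since $f_Y$ is supported in $[0,kY]$, Bernstein's inequality gives $\|G_Y\|_\infty^s\ll kY\|G_Y\|_s^s$. The last assertion follows.

Let $Y\le Y'\le\min(eY,L^\vartheta)$, with $Y$ and $Y'$ on the same side of $\log y$. Expanding the new factors expresses $W_{Y'}-W_Y$ as a signed sum, over the non-empty sets $S$ of points in $(Y,Y']$, of averages of $\widehat{G_Y}(\sum_{t\in S}\pm t)$.

If $Y\ge\log y$, then given the earlier points, the $r$-point intensity of the new ones is at most $(C_\vartheta/Y)^r$. Integrating first over one member of $S$, we bound the conditional mean of $|W_{Y'}-W_Y|$ by
$$\ll_\vartheta\sup_w\frac1Y\int_w^{w+3Y}|\widehat{G_Y}|\ll Y^{1/s-1}\|G_Y\|_s,$$
using Hölder and Hausdorff–Young.

If $Y'\le\log y$, note that $\widehat{G_Y}(w)=2^{-\omega_Y}\int f_Y(v)f_Y(v+w)\,dv$ has Lipschitz constant at most $2^{\omega_Y}$. Apply the Brun–Titchmarsh inequality to ranges of $\log p$ of length $e^{-Y/2}$. We obtain the same bound, with an extra term $O(2^{\omega_Y}e^{-Y/2})$.

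By (2.9), in both cases $\mathbb E|W_{Y'}-W_Y|\ll_\vartheta Y^{-c}$. Summation proves the second assertion. The same computation with the $X_p$ shows that, given $p_1$, the limit $W$ exists in mean. As $\sum_p\cos(\tau\log p)/p$ converges for $\tau\ne0$, Fatou's lemma gives $\mathbb E(W\mid p_1)>0$.

Finally, let $W'$ be the limit obtained by deleting the factors with $p_1<p\le P$. The deleted product is bounded, and positive for almost all $\tau$. The mean of the remaining integrand has an integrable majorant, as in (2.8) with $s=1$. So the set of $\tau$ where the deleted product is below $\varepsilon$ contributes a mean that tends to zero with $\varepsilon$, uniformly in the cut-off. Hence $W$ and $W'$ vanish together, almost surely. Kolmogorov's zero–one law now gives $W>0$ almost surely. ∎

For $\eta\ge0$, let $\mathfrak m_\eta$ be the convolution of the measures $\frac12(\delta_0+\delta_v)$ over $v\in\Pi$, $v>\eta$.

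**Lemma 2.5.** *There are $c>0$ and a random variable $r(\alpha)$ of bounded mean with the following property. If $0\le\eta\le\varepsilon\le\alpha/2$, and $\phi\le\varepsilon^{-1-c}$ is a probability density supported in $[-\varepsilon,\varepsilon]$, then*
$$\mathbb E\,|\phi*\mathfrak m_\eta(\alpha)-r(\alpha)|\ll\varepsilon^c.$$
*This holds uniformly for $\kappa$ in compact subsets of $(\kappa_0,\infty)$.*

*Proof.* Choose $c_0>0$ with $\kappa\log2>1+3c_0$, and take $c\le c_0$. Outside an event of probability $O(\varepsilon^c)$, Poisson tail estimates give
$$2^{|\Pi\cap(w,1]|}\ge w^{-1-2c_0}\qquad(0<w\le\varepsilon^{1/4}).$$
Let $\Omega$ be the event that this holds. If $\max(\eta,1/|s|)\le w\le\varepsilon^{1/4}$, then
$$\mathbb E\,\mathbf 1_\Omega|\widehat{\mathfrak m_\eta}(s)|^2\le w^{1+2c_0}\,\mathbb E\prod_{v\in\Pi,\,v>w}(1+\cos sv)=w^{1+2c_0}\exp\Bigl(\kappa\int_w^1\frac{\cos sv}v\,dv\Bigr)\ll w^{1+2c_0}.$$
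In particular, $\mathfrak m_0$ almost surely has a density $\varrho$.

For $|s|>\varepsilon^{-1/4}$, use this bound with $w=1/|s|$ for $\mathfrak m_0$ and with $w=\max(\varepsilon,1/|s|)$ for $\mathfrak m_\eta$. For smaller $|s|$, use
$$|\widehat\phi\,\widehat{\mathfrak m_\eta}-\widehat{\mathfrak m_0}|\le|s|\Bigl(\varepsilon+\sum_{v\in\Pi,\,v\le\varepsilon}v\Bigr).$$
As $\|\phi\|_2^2\le\varepsilon^{-1-c_0}$, Plancherel's formula gives $\mathbb E\,\mathbf 1_\Omega\|\phi*\mathfrak m_\eta-\varrho\|_2^2\ll\varepsilon^c$. The supports have bounded mean length, so after decreasing $c$,
$$\mathbb E\|\phi*\mathfrak m_\eta-\varrho\|_1\ll\varepsilon^c.\tag{2.10}$$

To pass to the fixed point $\alpha$, let a superscript $(v)$ indicate that $v$ has been deleted from $\Pi$. We have the identity
$$w\,\mathfrak m_\eta(dw)=\tfrac12\sum_{v\in\Pi,\,v>\eta}v\,(\delta_v*\mathfrak m_\eta^{(v)})(dw).$$
Put $r(\alpha):=(2\alpha)^{-1}\sum_{v\in\Pi}v\,\varrho^{(v)}(\alpha-v)$. Mecke's formula for Poisson processes states that
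$$\mathbb E\sum_{v\in\Pi}v\,h(v,\Pi\setminus\{v\})=\kappa\int_0^1\mathbb E\,h(v,\Pi)\,dv.$$
It gives $\mathbb Er(\alpha)\ll1$ and $w\,\mathbb E\mathfrak m_0(dw)\le\frac12\kappa\,dw$. It also shows that
$$\frac1\alpha\int w\,\phi(\alpha-w)\,\mathfrak m_\eta(dw)=\{1+O(\varepsilon)\}\,\phi*\mathfrak m_\eta(\alpha)$$
differs from $r(\alpha)$ in mean by $\ll\mathbb E\|\phi*\mathfrak m_\eta-\varrho\|_1+\mathbb E\,\mathfrak m_0([\alpha-\eta,\alpha])$. Now apply (2.10). ∎

Let $\gamma_q$ denote the $q$-th moment of $\mathsf G$.

**Lemma 2.6.** *Let $\mathbf t\in\mathbb R^J$ have independent coordinates, each with density proportional to $1/t$ on a subinterval of $[Y,\infty)$ of length between $Y$ and $2Y$. Let $\mathcal A\subset\{0,1\}^J\cup\{0,-1\}^J$ consist of non-zero, pairwise non-proportional vectors. Let $h$ be real and integrable, with $\|h\|_\infty\le B$ and $\|\widehat h\|_\infty\le\delta^2Y$, where $0<\delta\le1\le B$. Put $\xi_e:=\pm h(c_e-e\cdot\mathbf t)$, with arbitrary fixed signs and constants $c_e$. Then, for each integer $q\ge1$,*
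$$\mathbb E\Bigl(\sum_{e\in\mathcal A}\xi_e\Bigr)^q=\gamma_q\,\mathbb E\Bigl(\sum_{e\in\mathcal A}\xi_e^2\Bigr)^{q/2}+O_q\bigl(B^q|\mathcal A|^{q/2-1/5}+B^qJ\delta|\mathcal A|^q\bigr).$$

*Proof.* Expand the power, and let $d$ be the rank of $(e_1,\dots,e_q)$. Call this tuple *separable* if, for some $i$, the other indices can be split into two classes, neither of which has $e_i$ in its span.

*Separable tuples.* By Cramer's rule there are vectors $\mathbf w_1,\mathbf w_2$ with entries $O_q(1)$, orthogonal to the first and the second class respectively, such that $e_i\cdot\mathbf w_1=e_i\cdot\mathbf w_2=1$. For $s_1,s_2\in[0,\delta Y]$, translation by $s_1\mathbf w_1+s_2\mathbf w_2$ changes the law of $\mathbf t$ by $O_q(J\delta)$ in total variation. The average of $\prod_j\xi_{e_j}$ over these translations has the form
$$(\delta Y)^{-2}\iint_{[0,\delta Y]^2}h(w-s_1-s_2)\,b_1(s_1)\,b_2(s_2)\,ds_1ds_2,\qquad\|b_1\|_\infty\|b_2\|_\infty\le B^{q-1}.$$
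By Plancherel's formula, its modulus is at most $\delta B^{q-1}$. Separable tuples are thus covered by the second error term.

*Rank $d>q/2$.* Every such tuple is separable. Indeed, split the indices into two classes so as to maximise the sum of their ranks. This sum is at most $q<2d$. So one class, say the second, fails to span some $e_i$ of the first. Moving $i$ to the second class raises its rank, and by maximality must lower the rank of the first. Hence the rest of the first class does not span $e_i$ either.

*Rank $d<q/2$.* A space of dimension $d$ contains at most $3^d$ vectors with entries $0,\pm1$. There are therefore $O_q(|\mathcal A|^{(q-1)/2})$ such tuples.

*Rank $d=q/2$.* Suppose first that more than $d$ distinct vectors occur. One of them is then a combination of a basis chosen among the others. At least two coefficients are non-zero, and the coefficients lie in a finite set depending on $q$.

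Kane and Tao [14] proved that a set $\mathcal A'\subset\{0,1\}^J$ contains at most $|\mathcal A'|^{\log6/\log2}$ solutions of $a_1+a_2=a_3+a_4$. Apply this to the two halves of $\mathcal A$. By Hölder's inequality, an equation $m_1e+m_2e'+m_3e''=\mathbf v$, with non-zero integers $m_i$, has at most
$$\|\widehat{\mathbf 1_{\mathcal A}}\|_3^3\le\|\widehat{\mathbf 1_{\mathcal A}}\|_4^2\,\|\widehat{\mathbf 1_{\mathcal A}}\|_2\ll|\mathcal A|^{9/5}$$
solutions in $\mathcal A^3$. Fixing all but two of the basis vectors, we find $O_q(|\mathcal A|^{d-1/5})$ tuples of this kind.

If exactly $d$ distinct vectors occur and one of them occurs only once, the tuple is separable. What remains consists of $d$ independent vectors, each taken twice. These tuples give the main term, up to terms of lower rank. ∎

We turn to the theorem. Put $Y=L^\vartheta$ and $K:=L/Y$. Let $J$ be the number of points exceeding $Y$, and relabel these as $t_1,\dots,t_J$. Set
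$$\sigma^2:=2^{\omega_Y}/Y,\qquad\mathcal N:=2^{J+1}/K,\qquad\text{so that}\qquad\sigma^2\mathcal N=2^k/L.$$
Let $\vartheta$ tend to 1 so slowly that $\ell=K^{o(1)}$, that Lemma 2.4 remains valid, and that whp
$$J\sim\kappa\log K,\qquad\|f_Y\|_\infty\le\sigma K^{o(1)},\qquad\|\widehat{f_Y}\|_\infty\le\sigma YL^{-c},\qquad W_Y=K^{o(1)}.\tag{2.11}$$
This is possible by Lemmas 2.2 and 2.4 and a diagonal argument. We then have $K^c\le\mathcal N\le L^{o(1)}$.

Divide $(Y,L]$ into intervals of length between $Y$ and $2Y$. Let $\mathcal G$ be generated by $a$, $E$, the points not exceeding $Y$, and the intervals containing the other points. The sum $L':=t_0+\dots+t_J$ is $\mathcal G$-measurable, and whp $0\le L-L'\le2kY$. With $t_S:=\sum_{j\in S}t_j$, we have
$$f(u)=\sum_{S\subset\{1,\dots,J\}}\bigl\{\pm f_Y(u-t_S)\pm f_Y(u-L'+t_S)\bigr\}.$$

Keep the terms that are not almost surely zero given $\mathcal G$. For those of the first kind, $|t_S-\alpha L|\le5kY$. For those of the second, $|t_S-(1-\alpha)L|\le5kY$. Since $\alpha\ne\frac12$, no $S$ occurs twice, and the empty set does not occur. The corresponding vectors $\pm\mathbf 1_S$ thus form a set $\mathcal A$ as in Lemma 2.6.

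Each of these conditions forces some $t_j\gg L/J$ with $j\in S$. Given $J$, it therefore has probability $\ll J^2k/K$. Hence $|\mathcal A|\le\ell^4\mathcal N$ whp. Lemma 2.6, with $h=f_Y/\sigma$, gives whp, for each fixed $q$,
$$\mathbb E\Bigl(\Bigl(\frac{f(u)}{\sqrt{2^k/L}}\Bigr)^q\Bigm|\mathcal G\Bigr)=\gamma_q\,\mathbb E(V^{q/2}\mid\mathcal G)+o(1),\qquad V:=\frac1{\mathcal N}\sum_{e\in\mathcal A}\xi_e^2\le K^{o(1)}.\tag{2.12}$$

It remains to evaluate $V$. Let $\mathfrak m^*$ be the convolution of the measures $\frac12(\delta_0+\delta_{t_j/L})$ for $1\le j\le J$. Put $\phi_1(w):=Lf_Y(Lw)^2/\|f_Y\|_2^2$ and $\phi_2(w):=\phi_1(1-L'/L-w)$. Then
$$V=\tfrac12W_Y\{\phi_1*\mathfrak m^*(\alpha)+\phi_2*\mathfrak m^*(1-\alpha)\}.$$
By (2.11), whp both densities are admissible in Lemma 2.5 with $\varepsilon=2k/K$.

Given $a$, the law of $\{t_j/L\}_{1\le j\le J}$ is bounded by a constant multiple of that of a Poisson process of intensity $(N/\ell_1)\,dv/v$ on $(1/K,1]$. This is the usual comparison of a binomial law, of success probability at most $\frac12$, with a Poisson law. The densities $\phi_1,\phi_2$ depend on this process only through $J$. Summing over the possible values of $J$ costs a factor $k=K^{o(1)}$.

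Let $\psi_\varepsilon$ be the triangular density on $[-\varepsilon,\varepsilon]$, and put $R_\varepsilon:=\frac12\{\psi_\varepsilon*\mathfrak m^*(\alpha)+\psi_\varepsilon*\mathfrak m^*(1-\alpha)\}$. Lemma 2.5 now shows that, for some $\Omega\in\mathcal G$ holding whp and all small $\varepsilon\ge1/K$,
$$\mathbb E\,\mathbf 1_\Omega|V/W_Y-R_\varepsilon|\ll\varepsilon^c.\tag{2.13}$$

Take first $\varepsilon=K^{-1/4}$. Given $\mathcal G$, the quantity $R_\varepsilon$ varies by $O(JK^{-1/2})$. So $\overline V:=\mathbb E(V\mid\mathcal G)$ satisfies $\mathbb E(|V-\overline V|\mid\mathcal G)\le K^{-c}$ whp, and the right side of (2.12) is $\gamma_q\overline V^{q/2}+o(1)$.

Take next $\varepsilon$ small and fixed in (2.13). Lemmas 2.1, 2.4 and 2.5 show that $(\overline V,D)$ converges in law to
$$\bigl(\tfrac12W\{r(\alpha)+r(1-\alpha)\},\ D_\infty\bigr).$$
The measure $\delta_{v_0}*\mathfrak m_0$ is the reflection of $\mathfrak m_0$ about $\frac12$. Hence $\frac12\{r(\alpha)+r(1-\alpha)\}$ is the quantity $R(\alpha)$ formed from $\Pi\cup\{v_0\}$. By the method of moments, the conditional characteristic function of $f(u)/\sqrt{2^k/L}$ is $e^{-\xi^2\overline V/2}+o(1)$ in probability. The limit law follows.

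Finally, remove $v_1=B_1$ from the Poisson–Dirichlet process and rescale the rest. This expresses $R(\alpha)$ as a positive combination of the values of a probability density, independent of $B_1$, at
$$\frac\alpha{1-B_1}\qquad\text{and}\qquad\frac{\alpha-B_1}{1-B_1}.\tag{2.14}$$
These arguments have positive densities on $(\alpha,\infty)$ and $(-\infty,\alpha)$ respectively. Hence $\mathbb P(R(\alpha)>0)>0$. ∎

### 2.4. Proof of Theorem 1.3

Assume $\kappa>\kappa_2$, and write $\lambda:=4/\pi$ and $I:=I(1)=0.1447\ldots$ We condition on a value of $a$ satisfying (2.1), and start from
$$f(u)=\frac1\pi\operatorname{Im}\int_0^\infty F(\tau)e^{i\tau u}\,\frac{d\tau}\tau.\tag{2.15}$$
We shall cut this integral into short pieces that are nearly independent.

Fix $b$ with $\max(0,\kappa/20-1)<b<\kappa I-1$. With $C_1$ a large constant, put
$$Q:=\lfloor\ell^{C_1}\rfloor,\qquad h:=e^{-\sqrt\ell},\qquad h':=h(1-1/Q),\qquad\tau_\nu:=\nu h.$$
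The index $\nu$ runs from $\nu_1:=\lceil L^b/h\rceil$ to $\lceil9^k/h\rceil$.

Let $\Delta\asymp\ell^{-2}$ be a power of 2. Let $\mathcal G$ be generated by $a$ and the dyadic intervals of length $\Delta$ containing $t_0,\dots,t_N$. Let $\tilde t_j$ be the left endpoint of the $j$-th interval if its modulus exceeds $1/hQ$, and $0$ otherwise. Whp the number $N_0$ of indices with $\tilde t_j=0$ is $\asymp\sqrt\ell$. Define
$$\Xi(s):=\prod_{j=0}^N\frac{1-e^{-i\theta_j-is\tilde t_j}}\lambda,\qquad Z(\boldsymbol\theta):=\frac1h\int_0^{h'}\Xi(s)e^{isu}\,ds,\qquad A_\nu:=\prod_{p\mid a}\frac{1-p^{-i\tau_\nu}}\lambda.$$
By (2.1), $|A_\nu|\le\ell^{O(1)}$, with an exponent independent of $C_1$.

We smooth the phases slightly. Let $\epsilon_\nu,\epsilon_{j\nu}\in[-\pi,\pi]$ be new independent variables whose density is the Fejér kernel of degree $Q$. Their mean modulus is $O(Q^{-1}\log Q)$. Let $t_{j\nu}$ be $t_j$ rounded down to a multiple of the largest power of 2 not exceeding $1/(Q^5\tau_\nu)$. Put
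$$\boldsymbol\theta_\nu:=(\tau_\nu t_{j\nu}+\epsilon_{j\nu})_{0\le j\le N},\qquad U_\nu:=\frac1{\pi\nu}\operatorname{Im}\bigl\{A_\nu e^{i\tau_\nu u+i\epsilon_\nu}Z(\boldsymbol\theta_\nu)\bigr\}.$$
Call a pair $\nu\ne\nu'$ *resonant* if $|m\tau_\nu-m'\tau_{\nu'}|<Q^5$ for some integers $1\le m,m'\le Q$.

**Lemma 2.7.** *We have $f(u)/\lambda^k-\sum_\nu U_\nu\to0$ in probability. The sum of $\mathbb E|U_\nu U_{\nu'}|$ over resonant pairs tends to zero.*

*Proof.* By (S), the part of (2.15) beyond the last interval $[\tau_\nu,\tau_{\nu+1}]$ is $O(8^k/9^k)$.

For $\tau\le\tau_{\nu_1}$, put $\Phi(\tau):=\prod_{j\ge1}(1-e^{-i\tau t_j})/\lambda$. By (2.3), $\mathbb E|\Phi'(\tau)|\ll kL$. So whp $|\Phi|\le B:=\ell^2L^{1+b}$ throughout this range. For small fixed $\gamma>0$,
$$\mathbb E\,|\Phi(\tau)|\mathbf 1_{|\Phi(\tau)|\le B}\ll B^\gamma\Bigl(\frac{\lambda(1-\gamma)}{\lambda^{1-\gamma}}\Bigr)^N=L^{\gamma(1+b-\kappa I)+O(\gamma^2)+o(1)}\le L^{-c}.$$
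As $a>1$, we have $|F(\tau)|/(\tau\lambda^k)\le\ell^{O(1)}|\Phi(\tau)|/(1+\tau)$. This range is therefore negligible too.

The gaps $[\tau_\nu+h',\tau_{\nu+1}]$ contribute $\ell^{O(1)}/Q$ in mean to $f(u)/\lambda^k$. For $\tau=\tau_\nu+s$ with $0\le s\le h'$, the phase $\tau t_j$ differs from $\theta_{j\nu}+s\tilde t_j$ by at most $e_j:=|\epsilon_{j\nu}|+3/Q$. Replacing one by the other changes the product over $j$ by at most
$$\prod_j(|1-e^{i\tau t_j}|+e_j)-\prod_j|1-e^{i\tau t_j}|.$$
Bounding $|1-e^{i\tau t_0}|$ by 2, we see that this has mean $\ll\lambda^NkQ^{-1}\log Q$. Smaller errors arise from inserting $e^{i\epsilon_\nu}$, and from replacing $\tau$ by $\tau_\nu$ in $1/\tau$ and in the factors with $p\mid a$. Since $\sum_\nu1/\nu\ll\ell$, the first assertion holds for large $C_1$.

For the second, let $\tau,\tau'$ lie in two different intervals $[\tau_\nu,\tau_\nu+h']$, so that $|\tau-\tau'|\ge h/Q$. From the expansion
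$$\frac{|1-e^{i\theta}|}\lambda=1-2\sum_{m\ge1}\frac{\cos m\theta}{4m^2-1}$$
we obtain, for $j\ge1$,
$$\mathbb E\,\frac{|1-e^{i\tau t_j}||1-e^{i\tau't_j}|}{\lambda^2}=1+2\sum_{1\le m,m'\le\ell}\frac{\mathbb E\cos\{(m\tau-m'\tau')t_j\}}{(4m^2-1)(4m'^2-1)}+O\Bigl(\frac1\ell\Bigr).\tag{2.16}$$
Here $|\mathbb E\cos\xi t_j|\le\ell_1^{-1}\log^+\min(L,1/|\xi|)+O(1/\ell)$.

The pairs with $|m\tau-m'\tau'|\le1$ are multiples of a single coprime pair, since otherwise $\tau\le2\ell$. If that pair is $(1,1)$, then (2.16) is $1+O(\ell^{-1/2})$. If not, the total weight of its multiples in (2.16) is at most
$$2\sum_{m\ge1}\frac1{(4m^2-1)(16m^2-1)}\le\frac{2\zeta(4)}{45}<\frac1{20}.$$
Adding the errors $e_j$ alters (2.16) by $O(1/\ell)$ only. Its $N$-th power is thus at most
$$L^{o(1)}\Bigl\{1+\sum_{1\le m,m'\le\ell}\min\bigl(L,|m\tau-m'\tau'|^{-1}\bigr)^{\kappa/20}\Bigr\}.$$
Integrating, and recalling that $h=L^{-o(1)}$, we get
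$$\mathbb E|U_\nu U_{\nu'}|\le L^{o(1)}(1+L^{\kappa/20-1})/\nu\nu'.$$
Each $\nu$ has $L^{o(1)}$ resonant partners, all exceeding $\nu/2Q$. The sum is therefore at most $L^{-b+o(1)}(1+L^{\kappa/20-1})=o(1)$. ∎

**Lemma 2.8.** *Let $\mathcal K(w)$ count the indices $\nu$ with $\nu<|A_\nu|w$. Whp with respect to $a$, we have $\mathcal K(w)\ll w$ for all $w>0$, and $\mathcal K(w)\sim w$ uniformly for $\ell\nu_1\le w\le3^k$.*

*Proof.* Put $B:=e^{(\log\ell)^2}$. We first show that whp
$$\Bigl|\sum_{p\mid a}m_p\log p\Bigr|\ge h\qquad(m_p\in\mathbb Z,\ 0<\max|m_p|\le B).\tag{2.17}$$
By Matveev's theorem [18], such a form in $r$ primes has modulus at least $\exp\{-C^r\log(eB)\prod\log p\}$, with $C$ absolute. Whp only $O(\log_2\ell)$ primes $p\mid a$ satisfy $\log p\le(\log\ell)^4$. This proves (2.17) for the forms that involve only those primes.

Now reveal the primes in increasing order. The first $\lfloor4\kappa\log\ell\rfloor$ prime factors of $a$ determine $e^{O((\log\ell)^3)}$ intervals, of length at most $2h$, which the logarithm of a later prime factor must avoid. The sum of $1/p$ over one such interval, with $\log p>(\log\ell)^4$, is $\ll h+e^{-(\log\ell)^4}$. A union bound gives (2.17).

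By (2.17) and the Erdős–Turán–Koksma inequality, the vectors $(\nu h\log p)_{p\mid a}$, for $1\le\nu\le w$, have discrepancy at most $C^{\omega(a)}/B$ modulo $2\pi$, whenever $w\ge\nu_1$. Divide the torus into boxes of side $2\pi/\lfloor(\log\ell)^2\rfloor$. The discrepancy is negligible compared with the volume of a box.

Replace $\prod_{p\mid a}|1-e^{i\theta_p}|/\lambda$ on each box by its supremum or by its infimum. The resulting functions have means $1+O(\omega(a)/(\log\ell)^2)=1+o(1)$. Counting box by box gives $\mathcal K(w)\le(1+o(1))w$ for all $w$, and $\mathcal K(w)\ge(1-o(1))w-2\nu_1$ for $w\le3^k$. ∎

Let $\mathbb E^\circ$ denote the expectation over independent uniform angles $\theta_0,\dots,\theta_N,\theta^*$. Put
$$X:=\pi^{-1}|Z(\boldsymbol\theta)|\sin\theta^*,\qquad\rho_x:=\mathbb E^\circ|Z|\le1,$$
so that $\mathbb E^\circ|X|=2\rho_x/\pi^2$.

**Lemma 2.9.** *The function $\Psi$ formed from $\Pi\cup\{v_0\}$ is almost surely integrable, and $(\rho_x,D)$ converges in law to $(\rho(\alpha),D_\infty)$. Moreover, for each fixed $C$, in probability,*
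$$\mathbb E^\circ|X|\mathbf 1_{|X|\le\ell^2\nu_1}\to0,\qquad\sup_{w>0}\mathbb E^\circ|X|\mathbf 1_{w\le|X|\le\ell^Cw}\to0.\tag{2.18}$$

*Proof.* Under $\mathbb E^\circ$ the process $\Xi$ is stationary. Weighting by $|\Xi(0)|$ gives the $\theta_j$ the law described in §1. Put $\Psi_x(s):=\Xi(s/L)/\Xi(0)$. Multiply and divide $|Z|$ by $\int_0^{h'}|\Xi(s_0)|\,ds_0$, and translate by $s_0$. We obtain
$$\rho_x=\frac1h\int_0^{h'}\widetilde{\mathbb E}\,\frac{\bigl|\int\Psi_x(s)e^{i\alpha s}\,ds\bigr|}{\int|\Psi_x(s)|\,ds}\,ds_0,\tag{2.19}$$
where the inner integrals run over $[-s_0L,(h'-s_0)L]$.

Since $\widetilde{\mathbb E}|1-e^{i\theta_j}|^{-1}=1/\lambda$, the sum of $t_j/(L|1-e^{i\theta_j}|)$ over the points $t_j\le\varepsilon L$ has mean $O(\varepsilon)$. By Lemma 2.1, $\Psi_x$ therefore converges in law to $\Psi$, locally uniformly and jointly with $D$.

We next bound the tails. The factor $j=0$ is at most $2/|1-e^{i\theta_0}|$ in modulus, so we may omit it. Let $1\le S\le|s|\le\min(2S,hL)$, and put
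$$P_S:=\prod_{j\ge1,\ t_j>L/S}|1-e^{i\theta_j}|/\lambda.$$
Consider the $j$-th factor of $P_S|\Psi_x(s)|$. If $t_j\le L/S$, its mean over $\theta_j$ is at most $1+O(St_j/L)$. If $t_j>L/S$, it equals $|1-e^{-i\theta_j-ist_j/L}|/\lambda+O(1/Q)$, whose integral against $dt_j/t_j$ is $\log S+O(1)$. Each factor thus has mean at most $1+O(1/\ell)$, and
$$\mathbb E\widetilde{\mathbb E}\,P_S|\Psi_x(s)|\ll1.$$

On the other hand, $\widetilde{\mathbb E}\log(|1-e^{i\theta_j}|/\lambda)=I$. So, for small fixed $\gamma>0$,
$$\mathbb E\widetilde{\mathbb E}\,P_S^{-\gamma}\le S^{-\gamma\kappa I+O(\gamma^2)+o(1)}.$$
As $\kappa I>1$, there is $c_0>0$ such that $P_S\ge S^{1+2c_0}$ outside an event of probability $O(S^{-c})$. By Markov's inequality, the integral of $|\Psi_x|$ over the range considered is at most $S^{-c_0}$, with a similar exception.

Sum over the powers of two $S\ge S_0$. The tails are small in probability as $S_0\to\infty$, uniformly in $x$. Hence $\Psi$ is integrable. The ratio in (2.19) is bounded by 1, so we may pass to the limit.

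For the first relation in (2.18), insert the condition $|Z|\le\ell^3\nu_1$ in (2.19). It becomes
$$|\Xi(0)|\,\Bigl|\int\Psi_x(s)e^{i\alpha s}\,ds\Bigr|\le L^{1+b+o(1)}.$$
Under the weighted law, $|\Xi(0)|=L^{\kappa I+o(1)}$ whp. The condition then forces the numerator in (2.19) to be at most $L^{-c}$, while the denominator stays away from zero in probability. The values with $|\sin\theta^*|\le\pi/\ell$ are negligible.

For the second relation, weight by $|X|$. Then $\log|X|$ is the sum of $N_0$ independent copies of a fixed non-degenerate variable of finite variance and of an independent term. As $\sqrt{N_0}/\log\ell\to\infty$, the central limit theorem gives the result. ∎

We now deduce the theorem, working conditionally on $\mathcal G$. Given $a$, the density of $(t_0,\dots,t_N)$ is proportional to $e^{t_0}\prod_{j\ge1}e^{t_j}/t_j$ on its support. Whp the box specified by $\mathcal G$ lies inside that support. The $t_j$ are then independent, and conditionally on any dyadic subinterval of length $d$ we have $\mathbb Ee^{i\xi t_j}\ll1/(|\xi|d)$. This has three consequences.

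**(a)** *If $\nu\ne\nu'$ is not resonant, then $(\boldsymbol\theta_\nu,\boldsymbol\theta_{\nu'})$ has density $1+O(1/Q)$ with respect to Haar measure.* Indeed, for each $j$, the Fourier coefficients of $(\theta_{j\nu},\theta_{j\nu'})$ vanish outside $[-Q,Q]^2$ and are $O(Q^{-4})$ away from the origin.

**(b)** *The vector $\boldsymbol\theta_\nu$ has density $1+O(1/Q)$, even given all the $U_{\nu'}$ with $\nu'<\nu/Q^{10}$.* Indeed, those variables depend on the $t_j$ only through dyadic intervals of length at least $Q^5/2\tau_\nu$, so the same computation applies.

**(c)** *If $\chi$ is measurable and $|\chi(w)|\le|w|$, then*
$$\mathbb E\chi(U_\nu)=\mathbb E^\circ\chi(|A_\nu|X/\nu)+O(|A_\nu|/Q\nu).$$
By (b) we may take $\boldsymbol\theta_\nu$ uniform. For the $N_0$ indices with $\tilde t_j=0$, write $1-e^{-i\theta_j}=2e^{i\phi_j}\cos\phi_j$, with $\phi_j$ uniform on $(-\pi/2,\pi/2)$. Condition on the $|\phi_j|$. The angle $\epsilon_\nu+\sum\phi_j$ then has density $1+O(\sum_{1\le m\le Q}\prod_j|\cos m\phi_j|)$. Weighted by $\prod_j(2\cos\phi_j/\lambda)$, the error has mean $\ll Q(1-c)^{N_0}\ll1/Q$. This proves (c).

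The errors in (c) have sum $\ell^{O(1)}/Q$. By Lemma 2.8 and (2.18),
$$\sum_\nu\mathbb P^\circ\bigl(|A_\nu X|/\nu>w\bigr)=\mathbb E^\circ\mathcal K(|X|/w)\ \begin{cases}\ll1/w&\text{for all }w>0,\\=\{\mathbb E^\circ|X|+o(1)\}/w&\text{for fixed }w>0.\end{cases}\tag{2.20}$$

Fix $\varepsilon>0$. The sum of the $U_\nu$ with $|U_\nu|\le\varepsilon$ has mean square $O(\varepsilon)+o(1)$. For the diagonal terms this follows from (c) and (2.20). Resonant pairs are covered by Lemma 2.7. The other pairs contribute $\ell^{O(1)}/Q$, by (a), (c) and the symmetry of $X$.

For the large terms we use a Poisson approximation argument of Chen–Stein type. Put
$$p_\nu:=\mathbb P(|U_\nu|>\varepsilon),\qquad p_{\nu\nu'}:=\mathbb P(|U_\nu|>\varepsilon,\ |U_{\nu'}|>\varepsilon).$$
By (c) and (2.20), $\sum_\nu p_\nu\ll1/\varepsilon$. Moreover
$$\sup_\nu\sum_{\nu/Q^{10}\le\nu'\le\nu}p_{\nu'}\to0.\tag{2.21}$$
To see this, count the $\nu'$ in that range with $\nu'<|A_{\nu'}X|/\varepsilon$. There are none if $|X|<\nu\ell^{-C}$ with $C$ large. There are at most $|X|/\ell$ if $|X|>\ell\nu$, and $O(|X|/\varepsilon)$ in all cases. Thus (2.21) follows from (c) and (2.18).

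Fix $\xi\in\mathbb R$. Let $\Sigma_\nu$ be the sum of the large terms of index less than $\nu$, and put
$$\varphi_\nu:=\mathbb Ee^{i\xi\Sigma_\nu},\qquad\zeta_\nu:=(e^{i\xi U_\nu}-1)\mathbf 1_{|U_\nu|>\varepsilon}.$$
Then $\varphi_{\nu+1}-\varphi_\nu=\mathbb E(e^{i\xi\Sigma_\nu}\zeta_\nu)$. Remove from $\Sigma_\nu$ the indices $\nu'\ge\nu/Q^{10}$, apply (b), and restore them. This gives
$$\varphi_{\nu+1}=\varphi_\nu(1+\mathbb E\zeta_\nu)+O\Bigl(\frac{p_\nu}Q+\sum_{\nu/Q^{10}\le\nu'<\nu}(p_{\nu\nu'}+p_\nu p_{\nu'})\Bigr).$$
For non-resonant pairs, (a) gives $p_{\nu\nu'}\ll p_\nu p_{\nu'}$. For resonant pairs, $p_{\nu\nu'}\le\varepsilon^{-2}\mathbb E|U_\nu U_{\nu'}|$. By (2.21) and Lemma 2.7, the errors have sum $o(1)$.

Since $|1+\mathbb E\zeta_\nu|\le1$ and $\max_\nu p_\nu\to0$, the sum of the large terms has characteristic function
$$\exp\Bigl(\sum_\nu\mathbb E\zeta_\nu\Bigr)+o(1)=\exp\Bigl(-\mathbb E^\circ|X|\int_\varepsilon^\infty\frac{1-\cos\xi w}{w^2}\,dw\Bigr)+o(1),$$
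by (c) and (2.20). As $\varepsilon\to0$, the integral tends to $\pi|\xi|/2$. Therefore
$$\mathbb E\bigl(e^{i\xi f(u)/\lambda^k}\mid\mathcal G\bigr)=e^{-\rho_x|\xi|/\pi}+o(1)$$
in probability. Lemmas 2.1 and 2.9 now give the limit law.

It remains to show that the limit is not degenerate. Write
$$\Psi(s)=\frac{1-e^{-i\theta_1-isB_1}}{1-e^{-i\theta_1}}\,\Psi^*((1-B_1)s),$$
where $\Psi^*$ is a copy of $\Psi$ independent of $(B_1,\theta_1)$. The function $w\mapsto\int\Psi^*(s)e^{iws}\,ds$ is continuous and not identically zero. The integral $\int\Psi(s)e^{i\alpha s}\,ds$ is a combination of its values at the two arguments (2.14), and with positive probability one of these values is non-zero. The ratio of the coefficients is $-e^{-i\theta_1}$, which is independent of both values and has no atoms. Hence $\mathbb P(\rho(\alpha)>0)>0$. ∎

## Bibliography

[1] R. Arratia, A. D. Barbour & S. Tavaré, The Poisson–Dirichlet distribution and the scale-invariant Poisson process, *Combin. Probab. Comput.* **8** (1999), 407–416.

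[2] R. de la Bretèche, F. Dress & G. Tenenbaum, Remarques sur une somme liée à la fonction de Möbius, *Mathematika* **66** (2020), 416–421.

[3] R. de la Bretèche & G. Tenenbaum, Oscillations localisées sur les diviseurs, *J. London Math. Soc.* (2) **85** (2012), 669–693.

[4] N. Cook & O. Zeitouni, Maximum of the characteristic polynomial for a random permutation matrix, arXiv:1806.07549.

[5] A. B. Dieker & B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, *Bernoulli* **20** (2014), 1600–1619.

[6] D. Dolgopyat & B. Fayad, Deviations of ergodic sums for toral translations II. Boxes, *Publ. Math. IHÉS* **132** (2020), 293–352.

[7] F. Dress, H. Iwaniec & G. Tenenbaum, Sur une somme liée à la fonction de Möbius, *J. reine angew. Math.* **340** (1983), 53–58.

[8] P. Erdős & R. R. Hall, On the Möbius function, *J. reine angew. Math.* **315** (1980), 121–126.

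[9] P. Erdős & I. Kátai, Non complete sums of multiplicative functions, *Period. Math. Hungar.* **1** (1971), 209–212.

[10] O. Gorodetsky & M. D. Wong, Multiplicative chaos measure for multiplicative functions: the $L^1$-regime, arXiv:2503.10555.

[11] A. Granville, D. Koukoulopoulos & J. Maynard, Sieve weights and their smoothings, arXiv:1606.06781.

[12] B. Green & T. Tao, Linear equations in primes, *Ann. of Math.* **171** (2010), 1753–1850.

[13] R. R. Hall, A problem of Erdős and Kátai, *Mathematika* **21** (1974), 110–113.

[14] D. Kane & T. Tao, A bound on partitioning clusters, arXiv:1702.00912.

[15] H. Kesten, Uniform distribution mod 1, *Ann. of Math.* **71** (1960), 445–471.

[16] H. Maier, On the Möbius function, *Trans. Amer. Math. Soc.* **301** (1987), 649–664.

[17] H. Maier & G. Tenenbaum, On the normal concentration of divisors, *J. London Math. Soc.* (2) **31** (1985), 393–400.

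[18] E. M. Matveev, An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II, *Izv. Math.* **64** (2000), 1217–1269.

[19] J. Najnudel, E. Paquette & N. Simm, Secular coefficients and the holomorphic multiplicative chaos, arXiv:2011.01823.

[20] G. Tenenbaum, Uniform distribution on divisors and Behrend sequences, *Enseign. Math.* **42** (1996), 153–197.

[21] G. Tenenbaum, *Introduction à la théorie analytique et probabiliste des nombres*, 4th ed., Belin, 2015.
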